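# The homotopy type of spaces of minimal surfaces with branch points and ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón and Forstnerič proved that the branch points and the ends of finite total curvature of a full conformal minimal surface can be removed by an isotopy. They asked whether the associated inclusions of mapping spaces are bijective on path components, or are weak homotopy equivalences. We determine the weak homotopy types of their spaces of full surfaces and answer both questions, for every open Riemann surface and in every dimension. This gives the exact obstruction to removing singularities in families. We also drop fullness from their removal theorem, and show that ends can always be removed with fixed Gauss map if and only if the ambient dimension is 3.

## 1. Introduction

Let $M$ be a connected open Riemann surface and let $n\ge3$. Fix a holomorphic immersion $z:M\to\mathbb C$ [GN]. Write $v\cdot w=\sum v_iw_i$ and
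$$A=\{v\in\mathbb C^n:v\cdot v=0\},\qquad A_*=A\setminus\{0\},\qquad Q=A_*/\mathbb C^*.$$

Consider conformal minimal surfaces $u$ in $\mathbb R^n$, parametrised by $M$, with a closed discrete set of branch points and complete ends of finite total curvature. Up to translation, they correspond via $f=2\partial u/dz$ to the meromorphic maps $f\not\equiv0$ such that $f\cdot f=0$ and $\Re(f\,dz)$ is exact off the poles. The zeros of $f$ are the branch points, its poles are the ends, and $[f]:M\to Q$ is the Gauss map. A vector-valued map is *full* if its components are linearly independent over $\mathbb C$.

As in [AF], let $\mathrm{CMI}_{br,s}$ be the space of these surfaces, with the compact-open topology on the maps $f:M\to\mathbb{CP}^n$. It has the subspaces $\mathrm{CMI}_{br}$ (no poles), $\mathrm{CMI}_s$ (no zeros) and $\mathrm{CMI}$ (neither). A superscript $\mathrm f$ means that $f$ is full. An *isotopy* is a path.

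We work modulo translations and identify $u$ with $f$. The quotient map is a principal $\mathbb R^n$-bundle, so this affects none of the statements below.

### Previous results

The map $\mathrm{CMI}^{\mathrm f}\to\operatorname{Map}(M,A_*)$ into the space of continuous maps is a weak homotopy equivalence. This is due to Forstnerič–Lárusson [FL] for nonflat immersions and to Alarcón–Lárusson [AL] for full ones. The spaces $\mathrm{CMI}^{\mathrm f}$ and $\mathrm{CMI}$ are path connected for $n\ge4$. For $n=3$ their components correspond to $H^1(M;\mathbb Z_2)$; see also [AFL2, Corollary 5.7.7]. Isotopies of surfaces of finite total curvature with a fixed set of ends are studied in [AFLa].

For moving singularities, the best results I know are those of Alarcón and Forstnerič [AF]. They show that the five inclusions
$$\mathrm{CMI}^{\mathrm f}\subset\mathrm{CMI}^{\mathrm f}_{br}\subset\mathrm{CMI}^{\mathrm f}_{br,s},\qquad \mathrm{CMI}^{\mathrm f}\subset\mathrm{CMI}^{\mathrm f}_{s}\subset\mathrm{CMI}^{\mathrm f}_{br,s},\qquad \mathrm{CMI}\subset\mathrm{CMI}_{br}\tag{1}$$
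are surjective on $\pi_0$. Their removal of branch points preserves the Gauss map. Their removal of ends assumes fullness and does not preserve it. Problem 1.5 of [AF] asks whether the inclusions (1) are bijective on $\pi_0$, and whether they are weak homotopy equivalences.

### New results

Write $S^2=\mathbb C\cup\{\infty\}$, $J=\{2,3,\dots\}$ and $T(L)=(S^2\times L)/(\{\infty\}\times L)$. Put
$$W=T(J)=\bigvee_{k\ge2}S^2_k,\qquad V=T(J\times A_*).$$
Let $\mathcal L\to W$ be the complex line bundle of degree $k$ on $S^2_k$. Let $Z\to W$ be the bundle of nonzero null vectors in $\mathcal L\otimes\mathbb C^n$. Its fibre is $A_*$.

**Theorem A.** For every $M$ and every $n\ge3$:

- (a) $\mathrm{CMI}^{\mathrm f}_{br}$ is weakly contractible.
- (b) There is a weak homotopy equivalence $\mathrm{CMI}^{\mathrm f}_{s}\to\operatorname{Map}(M,Z)$.
- (c) There is a weak homotopy equivalence $\mathrm{CMI}^{\mathrm f}_{br,s}\to\operatorname{Map}(M,V)$.

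The maps in (b) and (c) are constructed in Section 2.

**Theorem B.** The spaces $\mathrm{CMI}_{br}$, $\mathrm{CMI}_s$, $\mathrm{CMI}_{br,s}$ and their subspaces of full surfaces are path connected. Thus every singular surface, even a flat one, is isotopic within its class to *any prescribed* conformal minimal immersion of $M$.

**Corollary C.**

1. For every $M$ and $n$, none of the inclusions (1) is a weak homotopy equivalence.
2. If $n=3$ and $H_1(M)\ne0$, the three inclusions with source $\mathrm{CMI}^{\mathrm f}$ or $\mathrm{CMI}$ are not injective on $\pi_0$. In all other cases the inclusions (1) are bijective on $\pi_0$.
3. Let $B$ be a finite CW complex. Every family $B\to\mathrm{CMI}^{\mathrm f}_{br}$ can be deformed into $\mathrm{CMI}^{\mathrm f}$. A family in $\mathrm{CMI}^{\mathrm f}_s$, respectively $\mathrm{CMI}^{\mathrm f}_{br,s}$, can be so deformed within that space if and only if the associated map $B\times M\to W$, respectively $B\times M\to V$, is null-homotopic.

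**Theorem D.**

- (a) If $n=3$, every $f\in\mathrm{CMI}_{br,s}$ is isotopic to an element of $\mathrm{CMI}$ through surfaces with the same Gauss map. If $f$ is unbranched, so is the isotopy.
- (b) If $n\ge4$ and $a\in M$, there is $f\in\mathrm{CMI}^{\mathrm f}_s$ whose only pole is $a$, such that every isotopy of $f$ in $\mathrm{CMI}_{br,s}$ with constant Gauss map keeps a pole at $a$.

I do not determine the higher homotopy groups of the spaces that include non-full surfaces.

The starting point is that the period condition prevents ends from merging or splitting. The ends therefore form a labelled configuration, to which McDuff's scanning method applies. We then prove an h-principle over an arbitrary family of such configurations. The control of periods by multipliers builds on [AFL1] and [AF].

## 2. Ends never collide

For a manifold $L$, possibly disconnected, let $\mathcal C(M;L)$ be the space of closed discrete sets $D\subset M$ whose points carry labels in $L$. To specify a basic neighbourhood of $D$, choose a compact set $K$ with $D\cap\partial K=\emptyset$, disjoint discs in $K$ about the points of $D\cap K$, and neighbourhoods of their labels. The neighbourhood consists of those $D'$ having exactly one point in each disc, with label in the chosen neighbourhood, and no other point in $K$. Points may thus escape to infinity, but may not collide.

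If $f\in\mathrm{CMI}_{br,s}$, the residues of $f\,dz$ lie in $\mathbb R^n$. Since $A\cap\mathbb R^n=\{0\}$, every pole $a$ has order $k\ge2$. Near $a$ we always write $\zeta=z-z(a)$. The *leading coefficient* at $a$ is $(\zeta^kf)(a)\in A_*$.

**Lemma 1.** Let $f_j\to f$ in $\mathrm{CMI}_{br,s}$, let $a$ be a pole of $f$ of order $k$, and let $\Delta$ be a small closed disc about $a$. For large $j$, the map $f_j$ has exactly one pole $a_j$ in $\Delta$, and it has order $k$. Moreover $a_j\to a$, and $(z-z(a_j))^kf_j\to\zeta^kf$ uniformly on $\Delta$.

*Proof.* Use an affine chart of $\mathbb{CP}^n$ at $f(a)$ and Hurwitz's theorem. On $\Delta$ we obtain $f_j=g_j/q_j$, where $q_j\to\zeta^k$ are monic polynomials of degree $k$ and $g_j\to\zeta^kf$ uniformly. Let $v$ be the leading coefficient of $f$. We must show that $q_j$ eventually has only one distinct root.

Otherwise, along a subsequence, its root set has diameter $\delta_j>0$, with $\delta_j\to0$. Choose a root $b_j$ and substitute $\zeta=b_j+\delta_jw$. Along a further subsequence,
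$$\delta_j^{k-1}f_j\,d\zeta\longrightarrow v\,\frac{dw}{q(w)}$$
locally uniformly off the roots of $q$. Here $q$ is monic of degree $k$ and its root set has diameter 1. So $q$ has $m\ge2$ distinct roots.

The real periods of the limit vanish, so its residues are real. They are also multiples of the null vector $v$, hence zero. Thus $dw/q=dF$ for a rational function $F$ of degree $k-m$. But $F-F(\infty)$ vanishes at infinity to order $k-1>k-m$, a contradiction. ∎

Consequently the poles, labelled by their orders, or by their orders and leading coefficients, define continuous maps
$$f\mapsto D_f\in\mathcal C(M;J),\qquad f\mapsto\widehat D_f\in\mathcal C(M;J\times A_*).$$

### Scanning

Let $\Delta(x,t)$ be the neighbourhood of $x$ which $z$ maps biholomorphically onto the disc of radius $t$ about $z(x)$. Choose a smooth function $r_0>0$ such that each $\Delta(x,2r_0(x))$ exists and has diameter at most 1 in a fixed complete Riemannian metric. The function
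$$r(D,x)=\tfrac12\sup\{t\le2r_0(x):\#(D\cap\Delta(x,t))\le1\}$$
is positive and continuous. Define $\operatorname{sc}:\mathcal C(M;L)\to\operatorname{Map}(M,T(L))$ by
$$\operatorname{sc}(D)(x)=\left(\frac{z(a)-z(x)}{\sqrt{r(D,x)^2-|z(a)-z(x)|^2}},\ \text{label of }a\right)$$
if there is a point $a\in D\cap\Delta(x,r(D,x))$, and by the base point otherwise.

**Scanning theorem.** The map $\operatorname{sc}$ is a weak homotopy equivalence.

This goes back to McDuff [McD]. For an arbitrary open surface it follows from published results, as follows. The sheaf $\mathcal C(-;L)$ is the sheaf $\Psi_\theta$ of [RW] in the case of 0-dimensional submanifolds, and it is microflexible [RW, §5]. Let $e_x:\mathbb C\to\Delta(x,r_0(x))$ be given by
$$z(e_x(w))=z(x)+r_0(x)\,w/\sqrt{1+|w|^2}.$$
Since $M$ is open, Gromov's h-principle ([G, §2.2.2], [RW, §6]) says that $D\mapsto(x\mapsto e_x^{-1}D)$ is a weak equivalence $\mathcal C(M;L)\to\operatorname{Map}(M,\mathcal C(\mathbb C;L))$. The map $T(L)\to\mathcal C(\mathbb C;L)$ onto the configurations with at most one point is a weak equivalence [GRW, Theorem 3.22]. Shrinking $r_0(x)$ linearly to $r(D,x)$ deforms Gromov's map to the composite of $\operatorname{sc}$ with this map. The theorem follows.

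The map in Theorem A(c) is $f\mapsto\operatorname{sc}(\widehat D_f)$.

For (b), realise $\mathcal L|_{S^2_k}$ as $\mathcal O(k)$ with its section $w^k$, and glue the fibres at $\infty$ so that these sections agree. This gives a section $\mathbf t$ of $\mathcal L$ which vanishes only at the points $0\in S^2_k$. For $f\in\mathrm{CMI}_s$ put
$$\mathcal S(f)=(\mathbf t\circ\operatorname{sc}(D_f))\otimes f.\tag{2}$$
The zeros of the first factor cancel the poles of the second. By Lemma 1, $\mathcal S$ is a continuous map to $\operatorname{Map}(M,Z)$. This is the map in Theorem A(b).

## 3. Tools with parameters

From now on $P$ is a closed ball, possibly a point. Let $\mathcal O_P$ be the sheaf of continuous functions on $P\times M$ which are holomorphic in the second variable. Write $\mathcal O_P(X)$ for the set of such global maps $g:P\times M\to X$, and put $g_p=g(p,\cdot)$.

Let $p\mapsto D_p$ be a continuous family of configurations labelled by positive integers $k$. Then
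$$\Sigma=\{(p,a):a\in D_p\}$$
is closed in $P\times M$ and is locally the graph of a continuous map $p\mapsto a(p)$.

**Lemma 2.**

- (a) There is $h\in\mathcal O_P(\mathbb C)$ such that $h_p$ has divisor $D_p$ for every $p$.
- (b) Let $\Theta_{p,a}(\zeta)$ be polynomials of degree less than $k$, depending continuously on $(p,a)\in\Sigma$. There is $\eta\in\mathcal O_P(\mathbb C)$ with $\eta_p\equiv\Theta_{p,a}\bmod\zeta^k$ for all $(p,a)\in\Sigma$. If $\Theta=0$ for $p$ near a closed set $P_0\subset P$, we can take $\eta_p=0$ for $p$ near $P_0$.

*Proof.* We first show that $H^1(P\times M,\mathcal O_P)=0$. Split a cocycle as $b_j-b_i$ using a smooth partition of unity. The forms $\bar\partial b_i$ patch to a continuous map from $P$ to the Fréchet space of smooth $(0,1)$-forms on $M$. The operator $\bar\partial$ maps $C^\infty(M)$ onto this space, so it has a continuous, possibly nonlinear, right inverse by Michael's selection theorem [Mi]. Subtracting the resulting solution from the $b_i$ splits the cocycle in $\mathcal O_P$.

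Since $H^2(P\times M;\mathbb Z)=0$, the exponential sequence gives $H^1(P\times M,\mathcal O_P^*)=0$. Thus both Cousin problems are solvable.

For (a), use the multiplicative data $\zeta^k$ near $\Sigma$ and $1$ off $\Sigma$. For (b), use the additive data $\Theta/h$ near $\Sigma$ and $0$ off $\Sigma$. Multiply the solution by $h$ and by a cutoff function of $p$. ∎

The next lemma provides general position for all parameters at once.

**Lemma 3.** Let $\mathcal R\subset\mathcal O(M)$ be the unital $\mathbb C$-algebra generated by a compact set. For each $m$ there is $\varphi\in\mathcal O(M)^m$ whose components are algebraically independent over $\mathcal R$.

*Proof.* Both $\mathcal R$ and $\mathcal R\setminus\{0\}$ are $\sigma$-compact. Fix $d\ge1$. Consider the solutions $\varphi\in\mathcal O(M)$ of the equations $\sum_{i\le d}c_i\varphi^i=0$, where the $c_i$ range over a compact set and $c_d$ ranges over a compact set not containing $0$.

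These solutions form a normal family. Indeed, given a sequence of them, pass to a subsequence along which the coefficients converge. Every point lies in a disc on whose boundary $\lim c_d$ has no zeros. The solutions are uniformly bounded on that boundary, and hence on the disc.

So the functions algebraic over $\mathcal R$ lie in a $\sigma$-compact set. By Baire's theorem, this set is not the whole infinite-dimensional Fréchet space $\mathcal O(M)$. Adjoin a transcendental element to $\mathcal R$ and repeat. ∎

We call $\varphi$ *generic* if it is chosen as in Lemma 3, with $\mathcal R$ containing the components of all the compact families of holomorphic maps on $M$ chosen so far.

Choose a basis $X_1,\dots,X_m$ of the semisimple Lie algebra $\mathfrak{so}_n(\mathbb C)$ consisting of nilpotent matrices. Then
$$U(Y)=e^{Y_1X_1}\cdots e^{Y_mX_m}$$
is a polynomial map $\mathbb C^m\to SO_n(\mathbb C)$ with $U(0)=I$. For $v\in A_*$, the set $U(\mathbb C^m)v$ contains a neighbourhood of $v$ in $A_*$, so it lies in no affine hyperplane.

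Suppose that $h\in\mathcal R$ and $g,y\in\mathcal R^n$ are not identically zero, and that $g\cdot g=0$. Then for generic $\varphi$ and every number $t\ne0$,
$$y\cdot U(th\varphi)g\ \text{ is nonconstant; in particular, }U(th\varphi)g\text{ is full.}\tag{3}$$
Indeed, $y\cdot U(thY)g\in\mathcal R[Y]$ has positive degree, as one sees by evaluating at a point of $M$ where $h$, $g$ and $y$ are all nonzero.

## 4. Periods and residues

In the following lemma the zeros of $h_p$ may cross every cycle as $p$ varies. No nullity condition is assumed.

**Lemma 4.** Let $P_0\subset P$ be closed. Let $h\in\mathcal O_P(\mathbb C)$ and $g\in\mathcal O_P(\mathbb C^N)$, with $h_p\not\equiv0$ and $g_p$ full for all $p$. Let $c_p\in H^1(M;\mathbb C^N)$ be continuous in $p$ on each cycle and zero for $p\in P_0$. Then there is $\xi\in\mathcal O_P(\mathbb C)$, zero over $P_0$, such that the holomorphic form
$$\omega_p(\xi_p)=\frac{e^{h_p\xi_p}-1}{h_p}\,g_p\,dz$$
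has class $c_p$ for every $p$.

*Proof.* Exhaust $M$ by regular sublevel sets $K_j$ of a strictly subharmonic Morse exhaustion function. Take $K_0$ to be a disc, and allow at most one critical point between consecutive levels.

Suppose that $\xi\in\mathcal O_P(\mathbb C)$ vanishes over $P_0$ and gives the required periods on $K_j$. We approximate it, uniformly on $P\times K_j$, by a function with the same properties for $K_{j+1}$. Starting with $\xi=0$ and using summable errors, this proves the lemma.

There is nothing to do if $H_1(K_j)\to H_1(K_{j+1})$ is an isomorphism. Otherwise $K_{j+1}$ deformation retracts onto a Runge set $S=K_j\cup\gamma$, where $\gamma$ is a smooth arc attached at its endpoints. Moreover $H_1(S)=H_1(K_j)\oplus\mathbb Z[C]$, where $C$ runs once through $\gamma$.

Parametrise $\gamma$ by $s$, and write $e^{h_p\xi_p}g_p\,dz=G_p(s)\,ds$ on it, with $G_p$ a column vector. Put $b_p=c_p(C)-\int_C\omega_p(\xi_p)$. We first find a continuous family of continuous functions $\eta_p$ on $\gamma$, zero near the endpoints and for $p\in P_0$, such that
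$$I_p(\eta_p):=\int_\gamma\frac{e^{h_p\eta_p}-1}{h_p}\,G_p\,ds=b_p.\tag{4}$$
The map $I_p$ is additive on functions with disjoint supports. Choose disjoint closed subarcs $\gamma_1,\gamma_2$ in the interior of $\gamma$.

*Step 1: small vectors, exactly.* Let $\chi\ge0$ be a nonzero bump function supported in $\gamma_1$. The matrix $H_p=\int\chi G_pG_p^*\,ds$ is invertible, by fullness and the identity principle. For $b\in\mathbb C^N$, the function $y=\chi G_p^*H_p^{-1}b$ satisfies $\int yG_p\,ds=b$. There is $\varepsilon>0$ such that $|h_py|<1/2$ for all $p$ whenever $|b|<\varepsilon$. Then $\eta=h_p^{-1}\log(1+h_py)$, defined by its power series, solves $I_p(\eta)=b$. It is continuous in $(p,b)$ and vanishes for $b=0$.

*Step 2: arbitrary vectors, approximately.* Put $\phi_p=G_p/h_p$. For each $p$, its values at the points of $\gamma_2$ where $h_p\ne0$ span $\mathbb C^N$. A partition of unity on $P$ therefore gives finitely many interior points $s_i\in\gamma_2$, real numbers $\vartheta_i$, and continuous functions $t_i\ge0$ with
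$$\Big|b_p-\sum_it_i(p)e^{\mathrm i\vartheta_i}\phi_p(s_i)\Big|<\varepsilon/2,\qquad \operatorname{supp}t_i\subset\{p:h_p(s_i)\ne0\}\setminus P_0.$$
After a small perturbation, the $s_i$ are distinct.

In disjoint intervals of length $\delta$ about the $s_i$, choose bump functions $\beta_i\ge0$ and $0\le\chi_i\le1$, with $\int\beta_i\,ds=1$ and $\chi_i=1$ on $\operatorname{supp}\beta_i$. Put $m_i=\min(1,t_i/\delta)$ and
$$\ell_p=\sum_i\big(\log(1+t_i(p)\beta_i)+\mathrm i\vartheta_im_i(p)\chi_i\big).$$
For small $\delta$, the support of $\ell$ avoids the zeros of $h$, so $\ell/h$ is continuous. On the $i$-th interval,
$$e^{\ell}-1=(e^{\mathrm i\vartheta_im_i\chi_i}-1)+t_ie^{\mathrm i\vartheta_im_i}\beta_i,\qquad t_i|e^{\mathrm i\vartheta_im_i}-e^{\mathrm i\vartheta_i}|\le2\delta.$$
Hence $I_p(\ell_p/h_p)\to\sum t_i(p)e^{\mathrm i\vartheta_i}\phi_p(s_i)$ uniformly in $p$ as $\delta\to0$. For small $\delta$, Step 1 corrects the remaining error. This proves (4).

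*Step 3: holomorphic approximation.* Extend $\eta$ by zero to $S$ and put $\xi'=\xi+\eta$. This is a continuous family in the Banach space $\mathcal A(S)$ of continuous functions on $S$ which are holomorphic in its interior.

Choose a finite graph $\Gamma\subset S$ with smooth edges which contains $\gamma$ and is a deformation retract of $S$. It is Runge. Integrating $\omega_p(\cdot)$ over its cycles defines holomorphic maps
$$\Pi_p:\mathcal A(S)\to H^1(S;\mathbb C^N).$$
These maps and their derivatives are jointly continuous, and $\Pi_p(\xi'_p)=c_p|_S$.

The derivative of $\Pi_p$ at $\xi'_p$ is surjective even on $\mathcal O(M)$. Indeed, a functional annihilating its image is a cycle $\sum c_EE$ on $\Gamma$, with $c_E\in\mathbb C^N$, such that
$$\sum_E\int_E\psi\,e^{h_p\xi'_p}(c_E\cdot g_p)\,dz=0\qquad\text{for all }\psi\in\mathcal O(M).$$
By the Mergelyan–Bishop theorem this holds for all continuous $\psi$ on $\Gamma$. So $c_E\cdot g_p=0$ on each edge $E$, and fullness gives $c_E=0$.

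By compactness of $P$, these derivatives have a continuous family of right inverses $B_p$ with values in one finite-dimensional subspace of $\mathcal O(M)$. By Mergelyan–Bishop and a partition of unity on $P$, approximate $\xi'$ on $P\times S$ by some $\xi''\in\mathcal O_P(\mathbb C)$ vanishing over $P_0$.

For close enough approximation, the maps $y\mapsto\Pi_p(\xi''_p+B_py)$ have derivative within $1/2$ of the identity on a fixed ball about $0$. Their values at $0$ are as close to $c_p|_S$ as we wish. The contraction principle gives a small continuous $y(p)$, zero on $P_0$, at which the value is $c_p|_S$. Then $\xi''_p+B_py(p)$ completes the inductive step. ∎

If a meromorphic form $f\,dz$ has real residues, its real periods depend only on homology classes in $M$. They define a class $[\Re f\,dz]\in H^1(M;\mathbb R^n)$. This class is continuous in families, because a cycle can be chosen to avoid the poles for all nearby parameters.

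**Proposition 5.** Let $D:P\to\mathcal C(M;J)$ be continuous, with $\Sigma$ and $h$ as in Section 3. Let $g\in\mathcal O_P(A)$ have no zeros on $\Sigma$, and let $g_p\not\equiv0$ for all $p$. Suppose that $g_p/h_p\in\mathrm{CMI}^{\mathrm f}_{br,s}$ for $p$ in a neighbourhood $O$ of $\partial P$.

Then $g$ is homotopic in $\mathcal O_P(A)$ to a map $\tilde g$ with $\tilde g_p/h_p\in\mathrm{CMI}^{\mathrm f}_{br,s}$ for all $p$. The homotopy is fixed on $\Sigma\cup(\partial P\times M)$ and does not change the zero set.

*Proof.* We multiply $g$ by three invertible factors in turn.

*Residues.* For $(p,a)\in\Sigma$, consider the germ $G(\zeta)=\zeta^kg_p/h_p$ and put $v=G(0)\in A_*$. Let $\mathfrak m_v\subset\mathfrak{so}_n(\mathbb C)$ be the Hermitian orthogonal complement of the stabiliser of $v$. The map $X\mapsto e^Xv$ is a biholomorphism of germs $(\mathfrak m_v,0)\to(A_*,v)$. Thus $G(\zeta)=e^{B(\zeta)}v$ for a unique $\mathfrak m_v$-valued germ $B$ with $B(0)=0$. Its Taylor coefficients are continuous on $\Sigma$.

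Choose $\tau:P\to[0,1]$, supported in $O$ and equal to 1 near $\partial P$. Put
$$\Theta(\zeta)=\log\big(e^{B(\tau(p)\zeta)}e^{-B(\zeta)}\big).$$
By Lemma 2(b), interpolate $\Theta$ modulo $\zeta^k$ by some $\eta\in\mathcal O_P(\mathfrak{so}_n(\mathbb C))$ which vanishes for $p$ near $\partial P$. Then $\eta=0$ on $\Sigma$, and
$$\zeta^ke^{\eta_p}g_p/h_p\equiv G(\tau(p)\zeta)\pmod{\zeta^k}.$$
So replacing $g$ by $e^\eta g$ multiplies the residue by $\tau(p)^{k-1}$. If $\tau(p)>0$, the old residue is real. If $\tau(p)=0$, the new residue is zero, since $k\ge2$. All residues are now real.

*Fullness.* The current $g_p$ is unchanged, and hence full, for $p$ in a closed neighbourhood $P_1$ of $\partial P$. Choose $\sigma:P\to[0,1]$ with zero set $P_1$. Replace $g$ by $U(\sigma h\varphi)g$ with $\varphi$ generic. By (3), every $g_p$ is now full. The principal parts of $g_p/h_p$ are unchanged, because $U(\sigma h\varphi)-I$ is divisible by $h$.

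*Periods.* Apply Lemma 4 with $P_0=\partial P$ and $c_p=-[\Re\,(g_p/h_p)\,dz]$, and put $\tilde g=e^{h\xi}g$.

Scaling $\eta$, $\sigma$ and $\xi$ by $t\in[0,1]$ gives the required homotopies. ∎

## 5. Proof of Theorem A(b)

We use the standard lifting criterion. A map $X\to Y$ is a weak equivalence if every map $P\to Y$ with a lift over $\partial P$ is homotopic, relative to $\partial P$, to a map for which that lift extends over $P$. After a radial reparametrisation, we may assume that the lift is given on a neighbourhood of $\partial P$.

Let $\mathcal F$ be the space of pairs $(D,F)$, where $D\in\mathcal C(M;J)$ and $F:M\to Z$ is a continuous lift of $\operatorname{sc}(D):M\to W$. This is the pullback of the Serre fibration $\operatorname{Map}(M,Z)\to\operatorname{Map}(M,W)$ along the weak equivalence $\operatorname{sc}$. Hence $\mathcal F\to\operatorname{Map}(M,Z)$ is a weak equivalence. It remains to treat the map
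$$\mathrm{CMI}^{\mathrm f}_s\to\mathcal F,\qquad f\mapsto(D_f,\mathcal S(f)).$$

Let $(D_p,F_p)_{p\in P}$ be a family in $\mathcal F$ which comes from surfaces $f_p$ for $p$ near $\partial P$. Choose $h$ by Lemma 2(a). The quotient $(\mathbf t\circ\operatorname{sc}(D_p))/h_p$ extends to a continuous, nowhere zero section of the pullback of $\mathcal L$ to $P\times M$. Therefore the formula
$$F_p=\frac{\mathbf t\circ\operatorname{sc}(D_p)}{h_p}\otimes g_p$$
identifies families of lifts $F$ with continuous maps $g:P\times M\to A_*$. For $p$ near $\partial P$, formula (2) shows that $g_p=h_pf_p$, which is holomorphic.

Since $A_*$ is complex homogeneous, the parametric Oka principle [F, §§5.4–5.6] deforms $g$ to an element of $\mathcal O_P(A_*)$, keeping it fixed for $p$ near $\partial P$. Proposition 5 deforms it further, without creating zeros, until $g_p/h_p\in\mathrm{CMI}^{\mathrm f}_s$ for all $p$. This verifies the criterion. ∎

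## 6. Proof of Theorem A(a) and (c)

Now the target $A$ is singular, and the Oka principle just used does not apply. We replace it by stereographic projection. For $e\in A$ and $y\in\mathbb C^n$ put
$$R_e(y)=2(e\cdot y)y-(y\cdot y)e.$$
Direct calculation gives
$$R_e(y)\in A,\qquad e\cdot R_e(y)=2(e\cdot y)^2,\qquad R_e(y)=2(e\cdot y)y\ \text{ if }y\in A.\tag{5}$$

Choose linear coordinates $(\alpha,\beta,w)\in\mathbb C\times\mathbb C\times\mathbb C^{n-2}$ in which $A=\{\alpha\beta=w\cdot w\}$. Let $v_0=(1,0,0)$, and let $A_1$ be the compact set of unit vectors in $A$.

**Lemma 6.** For some $N\ge1$ there is a continuous family of polynomial maps $q_v:\mathbb C\to A$, $v\in A_1$, of the form
$$q_v(\zeta)=v+\dots+v_0\zeta^N.$$

*Proof.* Call a compact set $B\subset A_1$ *good* if such a family exists near $B$, for some $N$. The empty set is good.

Since $A$ is not contained in a union of two hyperplanes, $A_1$ is covered by finitely many compact sets $B'$ with the following property: there is $e\in A$ with $e\cdot v_0\ne0$ and $e\cdot v\ne0$ for all $v\in B'$. It suffices to show that $B\cup B'$ is good whenever $B$ is.

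Using a cutoff, extend $q_v$ from a neighbourhood $O$ of $B$ to $\mathbb C^n$-valued polynomials $y_v=v+\dots+v_0\zeta^N$, defined for all $v\in A_1$. For $v$ near $B'$ put
$$\ell_v=\frac1{2e\cdot v}+\frac{\zeta}{2e\cdot v_0},\qquad \mu_v=2\ell_v\,(e\cdot y_v)=1+\dots+\zeta^{N+1}.$$
Extend $\mu_v$ from a neighbourhood $O'$ of $B'$ to all of $A_1$, keeping this form.

By (5), the $A$-valued families $\mu_vq_v$ on $O$ and $\ell_vR_e(y_v)$ on $O'$ agree on $O\cap O'$. Both have the form $v+\dots+v_0\zeta^{2N+1}$. ∎

**Lemma 7.** Let $D$, $\Sigma$ and $h$ be as in Section 3. Every continuous map $v:\Sigma\to A_*$ extends to a map $e\in\mathcal O_P(A)$ with $e_p\not\equiv0$ for all $p$.

*Proof.* It suffices to obtain $e=\nu v$ on $\Sigma$ with $\nu$ continuous and nowhere zero. For then we multiply $e$ by $\lambda+h\varphi$, where $\lambda$ interpolates $1/\nu$ by Lemma 2(b) and $\varphi$ is generic. In particular we may assume that $|v|=1$.

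For $(p,a)\in\Sigma$ write $r=r(D_p,a)$. For fixed $p$, the discs $\Delta(a,r/2)$ are pairwise disjoint. Together they form an open neighbourhood $\Omega$ of $\Sigma$ in $P\times M$. The closed discs of radius $r/4$ form a subset $\Omega'\subset\Omega$, which is closed in $P\times M$ by our choice of $r_0$.

The first coordinate of $q_v$ is monic, so its roots lie in a disc $|\zeta|<\rho$ independent of $v$. On $\Omega$ define
$$(\alpha_0,\beta_0,w_0)=q_{v(p,a)}(4\rho\zeta/r).$$
This map equals $v$ on $\Sigma$, and $\alpha_0$ has no zeros off $\Omega'$.

We solve two Cousin problems for the cover of $P\times M$ by $\Omega$ and the complement of $\Omega'$. The multiplicative one gives $\alpha\in\mathcal O_P(\mathbb C)$, without zeros off $\Omega'$, such that $\alpha=\nu\alpha_0$ on $\Omega$ for a unit $\nu$. The additive one, for the function $\nu w_0/(\alpha h)$, gives $w\in\mathcal O_P(\mathbb C^{n-2})$ such that
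$$w=\nu w_0+\alpha hy\quad\text{on }\Omega,$$
where $y$ is a section of $\mathcal O_P^{n-2}$ over $\Omega$.

Put $\beta=(w\cdot w)/\alpha$. On $\Omega$ we have
$$\beta=\nu\beta_0+2\nu h\,w_0\cdot y+\alpha h^2\,y\cdot y.$$
Thus $e=(\alpha,\beta,w)$ lies in $\mathcal O_P(A)$ and equals $\nu v$ on $\Sigma$. Also $\alpha_p\not\equiv0$ for all $p$. ∎

**Proposition 8.** Let $\widehat D:P\to\mathcal C(M;J\times A_*)$ be continuous. Suppose that $\widehat D_p=\widehat D_{f_p}$ for a continuous family $f_p\in\mathrm{CMI}^{\mathrm f}_{br,s}$ defined near $\partial P$. Then $f|_{\partial P}$ extends to a family in $\mathrm{CMI}^{\mathrm f}_{br,s}$ with this property on all of $P$.

*Proof.* Choose $h$ by Lemma 2(a). Let $v:\Sigma\to A_*$ be the prescribed leading coefficient multiplied by $(h_p/\zeta^k)(a)$. By Proposition 5, it suffices to find $g\in\mathcal O_P(A)$ such that $g=v$ on $\Sigma$, $g_p=h_pf_p$ for $p$ near $\partial P$, and $g_p\not\equiv0$ for all $p$.

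Lemma 2(b) and a cutoff in $p$ give $y\in\mathcal O_P(\mathbb C^n)$ with $y=v$ on $\Sigma$ and $y=hf$ over a closed collar $P_1$ of $\partial P$.

The vector $\bar v/(2|v|^2)$ is null. So Lemma 7 gives $e\in\mathcal O_P(A)$ with $2e\cdot v=1$ on $\Sigma$ and $e_p\not\equiv0$ for all $p$. Replace $e$ by $U(h\varphi)e$ with $\varphi$ generic. Then $\mu=2e\cdot y$ equals 1 on $\Sigma$, and by (3) the function $\mu_p$ is nonconstant for $p\in P_1$.

Let $P_2=\overline{P\setminus P_1}$. Choose $\psi:P\to[0,1]$, equal to 0 near $\partial P$ and to 1 on $P_2$. Choose $\sigma:P\to[0,1]$ with zero set $P_1$, and a new generic $\varphi'\in\mathcal O(M)^n$. Define
$$g=\begin{cases}(1-\psi+\psi\mu)\,y&\text{over }P_1,\\ R_e(y+\sigma h\varphi')&\text{over }P_2.\end{cases}$$
By (5), the two formulas agree over $P_1\cap P_2$, the map $g$ is $A$-valued, and $g=v$ on $\Sigma$.

For $p\in P_1$ we have $g_p\not\equiv0$, since $\mu_p$ is nonconstant. For $p\notin P_1$ we have
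$$e_p\cdot g_p=2\big(e_p\cdot y_p+\sigma(p)h_p\,e_p\cdot\varphi'\big)^2\not\equiv0$$
by genericity. ∎

Proposition 8 and the lifting criterion show that $f\mapsto\widehat D_f$ is a weak equivalence $\mathrm{CMI}^{\mathrm f}_{br,s}\to\mathcal C(M;J\times A_*)$. With the scanning theorem, this proves Theorem A(c). Proposition 8 with all $\widehat D_p$ empty proves Theorem A(a). ∎

**Remark.** Theorem A also holds for meromorphic null curves, that is, when $f\,dz$ itself is required to be exact. The only change is in Proposition 5. Its first step then produces zero residues, and its last step uses the complex period class.

## 7. Proofs of Theorem B and Corollary C

The space $V$ is simply connected, being a double suspension. So is $Z$, for the following reason. Since $Q$ is simply connected, the loop $t\mapsto e^{\mathrm it}v$ generates $\pi_1(A_*)$. The boundary map $\pi_2(W)\to\pi_1(A_*)$ sends $[S^2_k]$ to $\pm k$ times this generator. Taking $k=2$ and $k=3$ shows that it is onto.

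The surface $M$ is homotopy equivalent to a wedge of $l\le\infty$ circles. Hence for $X=Z$ or $X=V$, the space $\operatorname{Map}(M,X)$ is path connected, and the evaluation fibration gives
$$\pi_i\operatorname{Map}(M,X)\cong\pi_i(X)\times\pi_{i+1}(X)^l,\qquad i\ge1.$$

**Proof of Theorem B.** By Theorem A, the three spaces of full surfaces are path connected. It remains to join an arbitrary $f\in\mathrm{CMI}_{br,s}$ to a full surface without changing its zeros or poles.

Write $f=g/h$, with $g$ and $h$ holomorphic and without common zeros. For generic $\varphi$ put
$$f_t=U(th\varphi)f=f+\sum_{j\ge1}t^j\phi_j.$$
The sum is finite. Each $\phi_j$ is holomorphic, and is a homogeneous polynomial of degree $j$ in $\varphi$ with coefficients in $\mathcal R^n$.

Let $E_0$ be the $\mathbb C$-span of the components of $f$, and $E_1$ that of the components of all the $\phi_j$. Algebraic independence gives $E_0\cap E_1=0$. Let $\Phi_0$ and $\Phi_1$ be vectors listing bases of $E_0$ and $E_1$. Then $(h\Phi_0,h\Phi_1)$ is a full holomorphic map.

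Apply Lemma 4 to this map, with $P=[0,1]$, $P_0=\{0\}$ and $c_s=(0,-s[\Phi_1dz])$. We obtain functions $m_s=e^{h\xi_s}$ with $m_0=1$, such that all the forms $(m_s-1)f\,dz$ and $m_1\phi_j\,dz$ are holomorphic and exact.

Hence $m_sf$ for $0\le s\le1$, followed by $m_1f_t$ for $0\le t\le1$, is an isotopy with constant zeros and poles. Its endpoint is full by (3). ∎

**Proof of Corollary C.** Recall that $A_*$ is homotopy equivalent to the Stiefel manifold $V_2(\mathbb R^n)$. Fix $x_0\in M$.

(1) For $i=\max(3,n-2)$ we have $\pi_i(Q)\cong\pi_i(A_*)\ne0$. Since $\mathrm{CMI}^{\mathrm f}\to\operatorname{Map}(M,A_*)$ is a weak equivalence, some $\kappa\in\pi_i(\mathrm{CMI}^{\mathrm f})$ has nonzero image under the evaluation $f\mapsto[f](x_0)\in Q$. This evaluation is continuous on $\mathrm{CMI}_s$. So $\kappa$ is nonzero in $\mathrm{CMI}^{\mathrm f}$, in $\mathrm{CMI}^{\mathrm f}_s$ and in $\mathrm{CMI}$. It vanishes in $\mathrm{CMI}^{\mathrm f}_{br}$ by Theorem A(a). Hence the three inclusions which add branch points are not injective on $\pi_i$.

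The image of $\pi_2(Z)$ in $\pi_2(W)=\bigoplus_{k\ge2}\mathbb Z$ has index $|\pi_1(A_*)|\le2$. By Theorem A(b), the map $f\mapsto\operatorname{sc}(D_f)(x_0)\in W$ is therefore nonzero on $\pi_2(\mathrm{CMI}^{\mathrm f}_s)$. This map is defined on $\mathrm{CMI}^{\mathrm f}_{br,s}$ and is constant on $\mathrm{CMI}^{\mathrm f}_{br}$. Hence the two inclusions which add ends are not surjective on $\pi_2$. Their cokernels even have infinite rank.

(2) This follows from Theorem B and the known components of $\mathrm{CMI}^{\mathrm f}$ and $\mathrm{CMI}$.

(3) The conditions are necessary, because the empty configuration scans to the constant map. The statements about $\mathrm{CMI}^{\mathrm f}_{br}$ and $\mathrm{CMI}^{\mathrm f}_{br,s}$ now follow from Theorem A(a) and (c).

For $\mathrm{CMI}^{\mathrm f}_s$, lift a null-homotopy of $B\times M\to W$ to $Z$. The lift ends in a map to the fibre $A_*$ over the base point. Up to homotopy, this map is represented by a family in $\mathrm{CMI}^{\mathrm f}$. By Theorem A(b), that family is homotopic to the given one in $\mathrm{CMI}^{\mathrm f}_s$. ∎

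## 8. Proof of Theorem D

### Part (a)

As in [AF], we push the singularities to infinity. Let $\mathcal G=[f]:M\to Q\cong S^2$. Let $a_1,a_2,\dots$ be the zeros and poles of $f$. Let $E$ consist of these points and, if $\mathcal G$ is nonconstant, the critical points of $\mathcal G$.

Choose a locally finite family of proper paths $[0,1)\to M$, one starting at each $a_j$, which meet $E$ only at their initial points. To obtain local finiteness, take an exhaustion by Runge compact sets, starting with the empty set, and keep the $j$-th path outside the largest of them that does not contain $a_j$. A short initial segment of each path may be prescribed.

Choose times $1/2<t_1<t_2<\dots<1$, and move $a_j$ to infinity during $[t_j,t_{j+1})$. This gives continuous, disjoint families of zero divisors and polar divisors, both empty at $t=1$.

**Claim.** Along each moving pole $a(t)$ of order $k$ there is a continuous family of germs of null meromorphic 1-forms $\phi_t$, initially equal to $f\,dz$, with Gauss map $\mathcal G$, a pole of order $k$, and real residue.

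If $\mathcal G$ is constant, translate the germ using the coordinate $z$.

Otherwise, rotate $\mathbb R^3$ and choose a coordinate $w$ centred at the pole so that
$$f\,dz=\big(\tfrac12(1-w^{2d}),\ \tfrac{\mathrm i}2(1+w^{2d}),\ w^d\big)\,\omega,\qquad d\ge1.$$
For any scalar form $\omega$, the right side has real residue exactly when
$$\operatorname{Res}(w^d\omega)\in\mathbb R,\qquad\operatorname{Res}\omega=-\overline{\operatorname{Res}(w^{2d}\omega)}.\tag{6}$$

First keep the pole fixed and scale the holomorphic part of $\omega$ to zero. This leaves $\omega=\sum_{i=1}^k\lambda_iw^{-i}dw$. With $\lambda_i=0$ for $i>k$, condition (6) says that $\lambda_{d+1}\in\mathbb R$ and $\lambda_1=-\bar\lambda_{2d+1}$. Deform $\lambda_2,\dots,\lambda_k$ to real numbers, keeping $\lambda_{d+1}$ fixed and $\lambda_k\ne0$, and let the second equation determine $\lambda_1$.

Next move the pole to $w=s$, for small real $s>0$, using $\omega_s=\sum\lambda_i(w-s)^{-i}dw$. With real coefficients, (6) reduces to $\operatorname{Res}((1+w^{2d})\omega_s)=0$. Keep $\lambda_2,\dots,\lambda_k$ fixed and solve this equation for $\lambda_1$, whose coefficient is $1+s^{2d}\ne0$.

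We have now reached a germ $\phi$ at a point $a'$, and the rest of the path avoids the critical points of $\mathcal G$. Choose a path $O_t\in SO(3)$, starting at $I$, with $O_t\mathcal G(a')=\mathcal G(a(t))$. The biholomorphic germs
$$\psi_t=\mathcal G^{-1}\circ O_t^{-1}\circ\mathcal G:(M,a(t))\to(M,a')$$
depend continuously on $t$. The forms $\phi_t=O_t\,\psi_t^*\phi$ have Gauss map $\mathcal G$, a pole of order $k$, and real residue. This proves the claim.

By Lemma 2(a), choose functions $b_t$ and $h_t$ with the moving zero and polar divisors, independent of $t$ for $t\le1/2$. Put $g=fh_0/b_0:M\to A_*$ and $f_t=b_tg/h_t$.

Each quotient $\phi_t/(f_t\,dz)$ is a nonvanishing scalar holomorphic germ. It has a continuous logarithm along the path, equal to zero for $t\le1/2$. Interpolate these logarithms by $\eta_t$, with $\eta_0=0$, using Lemma 2(b). Then $e^{\eta_t}f_t\,dz$ has real residues.

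Let $H\subset\mathbb C^3$ be the span of $g(M)$. The classes $[\Re\,e^{\eta_t}f_t\,dz]$ take values in $\Re H$ and vanish at $t=0$. Lift their negatives to $H^1(M;H)$ by a real-linear right inverse of $\Re:H\to\Re H$. Apply Lemma 4 to these classes and to the maps $e^{\eta_t}b_tg$, which are full as maps to $H$. The required isotopy is $e^{h_t\xi_t+\eta_t}f_t$. ∎

### Part (b)

Let $\zeta=z-z(a)$, $v=(1,\mathrm i,0,\dots,0)$ and $v'=(0,0,1,\mathrm i,0,\dots,0)$. The map $v+\zeta^2v'$ takes values in $A_*$. Choose $h\in\mathcal O(M)$ whose only zero is a double zero at $a$. After multiplying it by a suitable $e^{c+c'\zeta}$, we have $h=\zeta^2+O(\zeta^4)$.

For generic $\varphi$, the map
$$g=U(h^2\varphi)(v+\zeta^2v')=v+\zeta^2v'+O(\zeta^4)$$
is full, and $g\,dz/h$ has zero residue. Lemma 4 gives $f=e^{h\xi}g/h\in\mathrm{CMI}^{\mathrm f}_s$, whose only pole is a double pole at $a$.

Any surface with the same Gauss map is a meromorphic multiple of $g$. If it has a double pole at $b$, its residue there is $\lambda_1g(b)+\lambda_2g'(b)$ with $\lambda_2\ne0$. This vector is real, so $g(b),g'(b),\overline{g(b)},\overline{g'(b)}$ are linearly dependent.

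As $b\to a$ with $b\neq a$, we have $g(b)\to v$ and $g'(b)/(2\zeta(b))\to v'$. The vectors $v,v',\bar v,\bar v'$ are linearly independent. Hence no surface with this Gauss map has a double pole in a certain punctured neighbourhood of $a$.

Let $f_t$ be an isotopy with $f_0=f$ and constant Gauss map. By Lemma 1 and the preceding paragraph, the set of $t$ for which $f_t$ has a double pole at $a$ is open. It is also closed, since a limit has a pole at $a$, which has order 2 by Lemma 1. So this set is all of $[0,1]$. ∎

## References

[AF] A. Alarcón, F. Forstnerič, *Removing singularities of minimal surfaces by isotopies*, arXiv:2511.14729.

[AFLa] A. Alarcón, F. Forstnerič, F. Lárusson, *Isotopies of complete minimal surfaces of finite total curvature*, arXiv:2406.04767.

[AFL1] A. Alarcón, F. Forstnerič, F. J. López, *Every meromorphic function is the Gauss map of a conformal minimal surface*, J. Geom. Anal. 29 (2019); arXiv:1604.00514.

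[AFL2] A. Alarcón, F. Forstnerič, F. J. López, *Minimal Surfaces from a Complex Analytic Viewpoint*, Springer, 2021.

[AL] A. Alarcón, F. Lárusson, *A strong parametric h-principle for complete minimal surfaces*, J. Geom. Anal. 35 (2025); arXiv:2106.03495.

[F] F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, 2nd ed., Springer, 2017.

[FL] F. Forstnerič, F. Lárusson, *The parametric h-principle for minimal surfaces in $\mathbb R^n$ and null curves in $\mathbb C^n$*, Comm. Anal. Geom. 27 (2019); arXiv:1602.01529.

[GRW] S. Galatius, O. Randal-Williams, *Monoids of moduli spaces of manifolds*, Geom. Topol. 14 (2010).

[G] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[GN] R. C. Gunning, R. Narasimhan, *Immersion of open Riemann surfaces*, Math. Ann. 174 (1967).

[McD] D. McDuff, *Configuration spaces of positive and negative particles*, Topology 14 (1975).

[Mi] E. Michael, *Continuous selections I*, Ann. of Math. 63 (1956).

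[RW] O. Randal-Williams, *Embedded cobordism categories and spaces of submanifolds*, Int. Math. Res. Not. (2011); arXiv:0912.2505.
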